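\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\End}{{\rm End}_F}
\newcommand{\St}{{\rm St}}
\newcommand{\Ho}{{\rm H}^0}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Wahl's conjecture in types $A$ and $C$]
{A short proof of Wahl's conjecture in types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a flag variety of type $A$ or $C$ in positive characteristic.
Thomsen proved that $X\times X$ has a canonical Frobenius splitting with
maximal multiplicity along the diagonal, which implies Wahl's conjecture
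for $X$. We give a simpler proof. In type $C$ we write down a splitting
of maximal multiplicity and verify it using only the determinant of a
triangular matrix. A short weight argument then gives the canonical
splitting. Type $A$ follows from type $C$ by a retraction.
\end{abstract}

\maketitle

\section{Introduction}

Consider a generalized flag variety $Y$ over an algebraically closed
field $k$, and the ideal sheaf $\cI$ of the diagonal in $Y\times Y$. For
line bundles $\mathcal M_1$ and $\mathcal M_2$ on $Y$, reduction modulo
$\cI^2$ gives the Gaussian map
\begin{equation}
\label{wahl}
\Ho\big(Y\times Y,\cI\otimes(\mathcal M_1\boxtimes\mathcal M_2)\big)
\rightarrow
\Ho\big(Y,\Omega^1_Y\otimes\mathcal M_1\otimes\mathcal M_2\big).
\end{equation}
Wahl's conjecture \cite{W} asserts that this map is onto if both line
bundles are ample. Kumar \cite{K} settled the case of characteristic
zero. In characteristic $p>0$ it is enough, by \cite{LMP} and \cite{LT},
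to find a Frobenius splitting of $Y\times Y$ whose multiplicity along the
diagonal has the largest possible value $(p-1)\dim Y$. The existence of
such a splitting is the LMP-conjecture of Lakshmibai, Mehta and
Parameswaran \cite{LMP}.

The LMP-conjecture has been treated for Grassmannians and other minuscule
or cominuscule varieties in \cite{MP,LRS,BL,P}, and for type $G_2$ with
$p\geq 11$ in \cite{H}. Lauritzen and Thomsen \cite{LT} proved it in type
$A$, using the corner minors of a matrix in which two frames are
interlaced. Thomsen \cite{T} then proved it in type $C$, and showed that
in both types the splitting may be taken to be canonical. We know of no
other proof which covers all flag varieties of type $C$. Thomsen's
computation takes place on one fibre of the projection $Y\times Y\to Y$.
To pass from the fibre to the product he uses an equivariant map from the
tensor square of the Steinberg module, and this map is constructed
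separately for each of the two types.

Below we prove Thomsen's theorem in full, for both types, all parabolic
subgroups and all $p$ (Theorem \ref{main}). There are two
simplifications. The first is to order a symplectic basis in hyperbolic
pairs. When two isotropic frames are interlaced in this basis, the
entries on and below the diagonal are, apart from some ones, exactly the
coordinates on the product of two big cells. The corner minors then
become triangular one after the other, and their product splits the whole
of $Y\times Y$. This proves the LMP-conjecture in type $C$, the main
result of \cite{T}, without any representation theory (Theorem
\ref{explicit}). The second is that maximal multiplicity passes to
retracts, and that the flag variety of ${\rm SL}_m$ is a retract of an
open subset of that of ${\rm Sp}_{2m}$. Type $A$ therefore needs no
sections, no multiplicity count and no local computation of its own.

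The remaining ingredients come from earlier work. Interlaced frames and
their corner minors are from \cite{LT}, as is Lemma \ref{ideals}, and
residual normal crossings are from \cite{LMP}. The family of sections in
Lemma \ref{sections} is, in a different notation, the one used in
\cite{T}; our contribution is to single out a member which can be checked
directly. The use of Frobenius reciprocity in Theorem \ref{canonical} is
also adapted from \cite{T}. Here it is needed only to make the splitting
canonical. No result of \cite{T} is assumed.

\section{Notation}

\subsection{Group setup}

From now on $k$ has characteristic $p>0$, and all varieties are smooth
and irreducible. Fix $m\geq1$, put $n=2m$, and equip $V=k^n$ with the
symplectic form
$$
\langle u,v\rangle=\sum_{i=1}^m(u_{2i-1}v_{2i}-u_{2i}v_{2i-1}).
$$
Let $G={\rm Sp}(V)$, and let $X$ be the variety of isotropic flags
$E_1\subset\dots\subset E_m$ in $V$, where $\dim E_i=i$. It has dimension
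$m^2$. We have $X=G/B$, where $B$ is the stabilizer of the flag defined
by the standard basis vectors $e_1,e_3,\dots,e_{n-1}$.

\subsection{Frames and the dualizing sheaf}

A {\it frame} of a flag in $X$ is an $n\times m$ matrix $x=(x_{i,j})$
whose first $i$ columns $x_1,\dots,x_i$ span $E_i$, for each $i$. Let
$\cL_i$ be the line bundle on $X$ with fibres $(\wedge^iE_i)^*$, so that
$\cL_0=\cO_X$. The dualizing sheaf is given by
\begin{equation}
\label{anti}
\omega_X^{-1}\simeq\cL_1^2\otimes\dots\otimes\cL_m^2,
\end{equation}
and this isomorphism is $G$-equivariant.

\subsection{The Steinberg module}
\label{steinberg}

This subsection is not used before Section \ref{cansection}. The diagonal
torus $T\subset B$ acts on $e_{2i-1}$ and $e_{2i}$ with weights
$\epsilon_i$ and $-\epsilon_i$. The roots of $B$ are taken to be
positive, and $B^-$ is the opposite Borel subgroup. Put
$\varpi_i=\epsilon_1+\dots+\epsilon_i$ for $0\leq i\leq m$, and
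$\rho=\varpi_1+\dots+\varpi_m$. For a dominant weight $\mu$ let
$\Ho(\mu)={\rm Ind}_B^G(k_{-\mu})$. We write
$$
\lambda=(p-1)\rho,\qquad \St=\Ho(\lambda).
$$
Then $\Ho(X,\omega_X^{1-p})=\Ho(2\lambda)$. We need three standard facts,
valid for every simply connected semisimple group.

\begin{enumerate}
\item[(R1)] The module $\St$ is irreducible and is isomorphic to the Weyl
module of highest weight $\lambda$. Hence, in any $G$-module, a
$B$-eigenvector of weight $\lambda$ generates a copy of $\St$, and so
does a $B^-$-eigenvector of weight $-\lambda$ \cite[II.2.13, II.3.18]{J}.
\item[(R2)] For a $G$-module $Q$ one has
${\rm Hom}_G(Q,\Ho(\mu))={\rm Hom}_B(Q,k_{-\mu})$ \cite[I.3.4]{J}. Hence,
if the weight space $Q_{-\mu}$ is a line, the nonzero $G$-maps
$Q\to\Ho(\mu)$ are proportional, and none of them vanishes on that line.
\item[(R3)] The multiplication map $\St\otimes\St\to\Ho(2\lambda)$ is
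surjective \cite[Thm.~3.1.2]{BK}.
\end{enumerate}

\section{Frobenius splitting}

For a variety $Y$, let $\End(Y)$ be the set of additive endomorphisms
$\phi$ of the sheaf $\cO_Y$ such that $\phi(f^ph)=f\phi(h)$. It is a
vector space under $(c\phi)(h)=\phi(ch)$. An element with $\phi(1)=1$ is
a {\it Frobenius splitting}.

\subsection{A local description}
\label{local}

There is a natural linear isomorphism
$\End(Y)\simeq\Ho(Y,\omega_Y^{1-p})$; see \cite{MR} or
\cite[Sect.~1.3]{BK}. In local coordinates $t_1,\dots,t_N$ at a point,
the section $g\,(dt_1\wedge\dots\wedge dt_N)^{1-p}$ corresponds to
$h\mapsto{\rm Tr}(gh)$, where
$$
{\rm Tr}\Big(\sum_{a\in\mathbb N^N}\gamma_at^a\Big)
=\sum_{c\in\mathbb N^N}\gamma_{pc+(p-1){\bf 1}}^{1/p}\,t^c,
\qquad {\bf 1}=(1,\dots,1).
$$
If $Y$ is complete then $\phi(1)$ is constant. In that case $\phi$ is a
nonzero multiple of a Frobenius splitting if and only if the monomial
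$(t_1\cdots t_N)^{p-1}$ occurs in $g$.

\subsection{Multiplicities}

Let $\cI$ be the ideal sheaf of the diagonal in $Y\times Y$, and let
$d=\dim Y$.

\begin{defn}
An element of $\End(Y\times Y)$ is {\it maximal} if the corresponding
section vanishes with multiplicity at least $(p-1)d$ along the diagonal.
\end{defn}

The maximal elements form a linear subspace. By the local description, a
maximal Frobenius splitting has multiplicity exactly $(p-1)d$. For
splittings the next statement is \cite[Lemma 2.12]{LT}; we include the
short proof.

\begin{lem}
\label{ideals}
An element $\phi\in\End(Y\times Y)$ is maximal if and only if
$\phi(\cI^{rp+1})\subset\cI^{r+1}$ for all $r\geq0$.
\end{lem}

\begin{proof}
Work in the completed local ring at a point of the diagonal, with
coordinates such that $\cI=(t_1,\dots,t_d)$. Write
$\phi(h)={\rm Tr}(gh)$, and put $|a|=a_1+\dots+a_d$ for
$a\in\mathbb N^{2d}$. Monomials $t^a$ of $g$ and $t^b$ of $h$ contribute
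to the monomial $t^c$ of $\phi(h)$ exactly when
\begin{equation}
\label{abc}
a+b=pc+(p-1){\bf 1}.
\end{equation}
If $|a|\geq(p-1)d$ and $|b|>rp$, this forces $|c|>r$, which proves one
implication. Conversely, suppose that $g$ contains a monomial $t^a$ with
$|a|<(p-1)d$. Choose $b,c\in\mathbb N^{2d}$ satisfying (\ref{abc}), and
put $r=|c|$. Then $t^b\in\cI^{rp+1}$, whereas $\phi(t^b)$ contains $t^c$
and so does not lie in $\cI^{r+1}$.
\end{proof}

The link to Wahl's conjecture is the following criterion. As in \cite{T},
we quote it, and we use it only after the splittings have been
constructed.

\begin{thm}[{\cite[Sects.~2 and 3]{LMP}, \cite[Sect.~6]{LT}}]
\label{criterion}
Let $Y$ be a generalized flag variety such that $Y\times Y$ has a maximal
Frobenius splitting. Then the blow-up of the diagonal in $Y\times Y$ is
Frobenius split compatibly with its exceptional divisor, and the map
{\rm(\ref{wahl})} is surjective for all ample $\mathcal M_1$ and
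$\mathcal M_2$.
\end{thm}

\subsection{Retracts}

\begin{lem}
\label{retract}
Let $Y^\circ$ be an open subset of $Y$, and let $\iota:Z\to Y^\circ$ and
$\pi:Y^\circ\to Z$ be morphisms of varieties with
$\pi\circ\iota={\rm id}_Z$. Then
$$
\phi\mapsto\phi_Z=(\iota\times\iota)^*\circ\phi\circ(\pi\times\pi)^*
$$
is a linear map $\End(Y\times Y)\to\End(Z\times Z)$. It takes Frobenius
splittings to Frobenius splittings, and maximal elements to maximal
elements.
\end{lem}

\begin{proof}
The two pull-backs are homomorphisms of $k$-algebras whose composite is
the identity. So $\phi_Z$ lies in $\End(Z\times Z)$, depends linearly on
$\phi$, and fixes $1$ if $\phi$ does. Both $\pi\times\pi$ and
$\iota\times\iota$ send diagonal to diagonal, so the pull-backs respect
the powers of the diagonal ideals. Now apply Lemma \ref{ideals}.
\end{proof}

\subsection{Canonical Frobenius splittings}

Following \cite{T}, a {\it canonical Frobenius splitting} of a
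$G$-variety $Y$ is a $G$-map $\St\otimes\St\to\End(Y)$ with a Frobenius
splitting in its image. The same definition is used for ${\rm SL}_m(k)$,
with its own Steinberg module. Groups act diagonally on products.

\section{A concrete residual normal crossing}

\subsection{Coordinates on the big cell}

For a frame $x$, let $A$ and $C$ be the $m\times m$ matrices formed by
its odd and its even rows. The big cell $U\subset X$ is the open set
where the leading principal minors of $A$ are nonzero. Each flag in $U$
has a unique frame for which $A$ is lower triangular unipotent, and we
identify $U$ with the variety of these frames.

\begin{lem}
\label{chart}
On $U$ we have $x_{2j-1,j}=1$ for all $j$, and the entries $x_{i,j}$ with
$i\geq2j$ define an isomorphism $U\simeq\mathbb A^{m^2}$.
\end{lem}

\begin{proof}
We have $x_{2j-1,j}=A_{j,j}=1$. The other entries in question are the
$A_{i,j}$ with $i>j$ and the $C_{i,j}$ with $i\geq j$. The columns of $x$
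span an isotropic subspace if and only if $S=A^TC$ is symmetric. So $U$
is the affine space with coordinates $A_{i,j}$, $i>j$, and $S_{i,j}$,
$i\geq j$. Finally,
$$
S_{i,j}=C_{i,j}+\sum_{l>i}A_{l,i}C_{l,j}\qquad(i\geq j)
$$
is a unipotent triangular change of variables.
\end{proof}

\subsection{The corner minors}

For two frames $x$ and $y$, form the $n\times n$ matrix with columns
$$
M=(x_1,y_1,x_2,y_2,\dots,x_m,y_m).
$$
For $1\leq s\leq n$, let $\delta_s$ be the minor of $M$ on the last $s$
rows and the first $s$ columns.

The vector $x_j$ is column $2j-1$ of $M$, and $y_j$ is column $2j$. So
Lemma \ref{chart} says that, on $U\times U$, {\it the odd diagonal
entries of $M$ equal $1$, and the remaining entries on or below the
diagonal are the coordinates of $U\times U\simeq\mathbb A^{2m^2}$, each
occurring once.} Let $P_s$ be the product of the entries $M_{i,j}$ with
$i-j=n-s$. Then $P_1\cdots P_n$ is the product of all the coordinates.

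\begin{example}
For $m=2$ the matrix is
$$
M=\begin{pmatrix}
1&1&0&0\\
x_{2,1}&y_{2,1}&*&*\\
x_{3,1}&y_{3,1}&1&1\\
x_{4,1}&y_{4,1}&x_{4,2}&y_{4,2}
\end{pmatrix},
$$
and $P_1,\dots,P_4$ are
$$
x_{4,1},\qquad x_{3,1}\,y_{4,1},\qquad x_{2,1}\,y_{3,1}\,x_{4,2},\qquad
y_{2,1}\,y_{4,2}.
$$
The starred entries are determined by isotropy. Their values will not
matter.
\end{example}

\begin{prop}
\label{rnc}
Modulo the ideal of $k[U\times U]$ generated by the $p$-th powers of the
coordinates, we have
$$
(\delta_1\cdots\delta_n)^{p-1}\equiv(P_1\cdots P_n)^{p-1}.
$$
\end{prop}

\begin{proof}
Consider the submatrix which defines $\delta_s$. The product of its
diagonal entries is $P_s$, and the entries below its diagonal are the
coordinates dividing $P_1\cdots P_{s-1}$. Setting these to zero makes it
triangular, so $\delta_s-P_s$ lies in the ideal they generate. Modulo
$p$-th powers of the coordinates, that ideal is annihilated by
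$(P_1\cdots P_{s-1})^{p-1}$. Therefore
$$
(P_1\cdots P_{s-1})^{p-1}\delta_s^{p-1}\equiv(P_1\cdots P_s)^{p-1},
$$
and the result follows by induction on $s$.
\end{proof}

\section{The symplectic case}

\subsection{Vanishing multiplicities}

Let $w_s\in\wedge^sV$ be the exterior product of the first $s$ columns of
$M$. The minor $\delta_s$ is one of its coordinates.

\begin{lem}
\label{sections}
Let $\zeta\in\wedge^mV^*$, and let $\xi_s\in\wedge^sV^*$ for
$1\leq s\leq n$. Then
\begin{equation}
\label{product}
\zeta(y_1\wedge\dots\wedge y_m)\prod_{s=1}^n\xi_s(w_s)
\end{equation}
is a global section of $\omega_{X\times X}^{-1}$, and it vanishes with
multiplicity at least $m^2$ along the diagonal.
\end{lem}

\begin{proof}
The first factor is a section of $\cL_0\boxtimes\cL_m$, and $\xi_s(w_s)$
is a section of
$\cL_{\lceil s/2\rceil}\boxtimes\cL_{\lfloor s/2\rfloor}$. In total each
of $\cL_1,\dots,\cL_m$ occurs twice on either side, as required by
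(\ref{anti}).

Near any point of $X$, choose a frame depending regularly on the flag,
and use it on both factors of $X\times X$. The entries of $y_j-x_j$ then
lie in $\cI$. Since
$$
w_s=x_1\wedge(y_1-x_1)\wedge x_2\wedge(y_2-x_2)\wedge\cdots
\qquad(s\text{ factors}),
$$
we get $\xi_s(w_s)\in\cI^{\lfloor s/2\rfloor}$. These exponents add up to
$m^2$.
\end{proof}

\subsection{Frobenius splitting}

Let $\delta_0$ be the minor of $y$ on its odd rows.

\begin{thm}
\label{explicit}
Up to a nonzero constant, $(\delta_0\delta_1\cdots\delta_n)^{p-1}$ is a
Frobenius splitting of $X\times X$ with maximal multiplicity along the
diagonal.
\end{thm}

\begin{proof}
By Lemma \ref{sections} it is a maximal element of $\End(X\times X)$. On
the affine space $U\times U$, the trivializations of the dualizing sheaf
given by the frames and by the coordinates differ by a unit, that is, by
a nonzero constant. Moreover $\delta_0=1$ there. By Proposition
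\ref{rnc}, the $(p-1)$-th power of the product of all the coordinates
occurs in our section. This is the condition of Section \ref{local}.
\end{proof}

This proves the LMP-conjecture for $X$.

\subsection{The canonical splitting}
\label{cansection}

\begin{thm}
\label{canonical}
There is a canonical Frobenius splitting
$$
\eta:\St\otimes\St\to\End(X\times X)
$$
whose image consists of maximal elements.
\end{thm}

\begin{proof}
Put $Q=Q_1\otimes Q_2$, where
$$
Q_1=\bigotimes_{s=1}^m(\wedge^sV^*)^{\otimes(p-1)},\qquad
Q_2=\bigotimes_{s=m}^n(\wedge^sV^*)^{\otimes(p-1)}.
$$
Multiplying $p-1$ sections of the form (\ref{product}), with the forms
$\zeta$ taken from the factor $s=m$ of $Q_2$, defines a $G$-map
$\Theta:Q\to\End(X\times X)$. Its image consists of maximal elements by
Lemma \ref{sections}, and contains a Frobenius splitting by Theorem
\ref{explicit}.

The weights $\epsilon_1>\dots>\epsilon_m>-\epsilon_m>\dots>-\epsilon_1$
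of $V^*$ are totally ordered. So $\wedge^sV^*$ has a largest weight,
namely $\varpi_{\min(s,n-s)}$, and it has multiplicity one. Each $Q_i$
thus has largest weight $\lambda$ with multiplicity one, and contains
$\St$ by (R1). The modules $\St\otimes\St\subset Q$ have the same
one-dimensional weight space of weight $2\lambda$. By the action of the
Weyl group, the same holds for $-2\lambda$. Let $\eta$ be the restriction
of $\Theta$ to $\St\otimes\St$.

Direct image under the first projection gives a $G$-map
$$
{\rm pr}_*:\End(X\times X)\to\End(X)=\Ho(2\lambda)
$$
which preserves the value at $1$. Hence the image of
${\rm pr}_*\circ\Theta$ contains a Frobenius splitting $\psi$ of $X$, and
in particular ${\rm pr}_*\circ\Theta\neq0$. By (R2), applied first to $Q$
and then to $\St\otimes\St$, the restriction ${\rm pr}_*\circ\eta$ is a
nonzero multiple of the multiplication map. By (R3) there is an element
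$u$ with ${\rm pr}_*\eta(u)=\psi$. Then $\eta(u)(1)=1$.
\end{proof}

\begin{remark}
Up to a change of basis, a constant and an interchange of the two factors
of $X\times X$, the map $\eta$ is the map $\overline\eta$ of
\cite[Sect.~9]{T}.
\end{remark}

\section{The special linear case}

Embed $H={\rm SL}_m(k)$ in $G$ by letting $g$ act as $g$ on the odd
coordinates of $V$, and as $(g^T)^{-1}$ on the even ones. Let $\St_H$ be
the Steinberg module of $H$, and let $Z$ be the variety of complete flags
in $k^m$.

Let $X^\circ\subset X$ be the open set where the matrix $A$ of odd rows
of a frame is invertible. The columns of $A$ define a flag in $k^m$, and
this gives a morphism $\pi:X^\circ\to Z$. It has a section $\iota$,
obtained by taking the even rows to be zero. Both morphisms are
$H$-equivariant, and hence so is the map $\phi\mapsto\phi_Z$ of Lemma
\ref{retract}.

\begin{thm}
\label{typeA}
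There is a canonical Frobenius splitting
$$
\St_H\otimes\St_H\to\End(Z\times Z)
$$
whose image consists of maximal elements.
\end{thm}

\begin{proof}
The bilinear form $(u,v)\mapsto\big(\eta(u\otimes v)(1)\big)^p$ on $\St$
is $G$-invariant and nonzero. As $\St$ is irreducible, it is
nondegenerate. It therefore pairs a highest weight vector $v_+$
nontrivially with a lowest weight vector $v_-$. After scaling,
$\eta(v_+\otimes v_-)$ is a Frobenius splitting.

The weight $\rho$ restricts to the sum of the fundamental weights of $H$.
So by (R1), applied to $H$, the vectors $v_+$ and $v_-$ generate
$H$-submodules $S_+$ and $S_-$ of $\St$ isomorphic to $\St_H$. By Lemma
\ref{retract}, the map
$$
S_+\otimes S_-\to\End(Z\times Z),\qquad u\mapsto\eta(u)_Z,
$$
has maximal values and sends $v_+\otimes v_-$ to a Frobenius splitting.
\end{proof}

\section{Generalized flag varieties}

It remains to pass from Borel subgroups to parabolic subgroups. This step
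is well known (cf.\ \cite[Prop.~2.3]{LMP}), and it is another instance of
Lemma \ref{retract}.

\begin{thm}
\label{main}
Let $Y$ be the quotient of ${\rm Sp}_{2m}(k)$ or ${\rm SL}_m(k)$ by a
parabolic subgroup. Then $Y\times Y$ has a canonical Frobenius splitting
such that every element of its image vanishes with multiplicity at least
$(p-1)\dim Y$ along the diagonal. In particular, the LMP-conjecture and
Wahl's conjecture hold for $Y$.
\end{thm}

\begin{proof}
Let $q:Y'\to Y$ be the projection from the full flag variety, so that
$Y'$ is $X$ or $Z$. Since
$(q\times q)_*\cO_{Y'\times Y'}=\cO_{Y\times Y}$, direct image gives an
equivariant linear map
$$
\End(Y'\times Y')\to\End(Y\times Y)
$$
which preserves the value at $1$. Cover $Y$ by open sets $O$ over which
$q$ has a section. Over $O\times O$, our map agrees with the one which
Lemma \ref{retract} attaches to the retraction $q^{-1}(O)\to O$. These
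sets cover the diagonal, so maximal elements go to maximal elements.
Composing with the map of Theorem \ref{canonical} or Theorem \ref{typeA}
proves the first assertion. The second follows from Theorem
\ref{criterion}.
\end{proof}

\end{document}
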